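\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}
{\begin{trivlist}\item \textsc{Proof:}~}{\hfill $\Box$\end{trivlist}}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Measuring definable sets by sheared boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ma\v{r}\'ikov\'a and Shiota that the strongly bounded definable sets in an o-minimal field carry a semiring-valued measure which is additive, multiplicative, positive on sets with interior, and invariant under definable diffeomorphisms with Jacobian determinant $\pm1$. An infinitesimally small set is measured by a single supremum, taken in the field itself. Only textbook o-minimality is used.
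\end{abstract}

\section{Introduction}

Let $R$ be an o-minimal expansion of a real closed field, and let $V$ be its ring of finite elements. Call two bounded definable subsets of $R^n$ isomorphic if, up to sets of smaller dimension, a definable $C^1$-diffeomorphism with Jacobian determinant $\pm1$ carries one onto the other. Hrushovski, Peterzil and Pillay \cite{nip} raised the problem of finding finitely additive measures that respect isomorphism. Transfer from the reals is not available in general, by results of Lipshitz and Robinson \cite{lr} and of Hrushovski and Peterzil \cite{uk}.

Berarducci and Otero \cite{bo} constructed a real-valued measure $\lambda$ on the definable subsets of $V^n$, and Ma\v{r}\'ikov\'a \cite{real} proved its invariance. It vanishes on all infinitesimally thin sets. Ma\v{r}\'ikov\'a and Shiota \cite[Theorem 5.9]{ms} refined it to an additive, multiplicative and invariant measure $\mu$, with values in an ordered semiring $\wt V$, which vanishes only on sets with empty interior.\footnote{All numbering and comparisons refer to the arXiv version of \cite{ms}.} Their measure is taken up again by Ma\v{r}\'ikov\'a and Walsberg \cite{mw}. Kaiser \cite{kaiser} has a finer theory for semialgebraic sets over fields with archimedean value group; it rests on transfer from the reals.

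In \cite{ms}, lower and upper integrals are defined by induction over cells. The longest part of the proof shows that they agree and do not depend on the cell decomposition. That argument uses the o-minimality of the structure induced on the residue field, together with several results on standard parts. Invariance and the product formula then require further approximations and the invariance theorem of \cite{real}.

Here we prove the same theorem (Theorem \ref{maintheorem}) without constructing an integral. A \emph{sheared box} is obtained from a box by translating each coordinate by an arbitrary definable function of the preceding ones. Since these functions are arbitrary, containing a sheared box with given sides is a first-order condition on the sides. So the supremum $w(X)$ of the volumes of the sheared boxes in $X$ exists in $R$. We measure $X$ by $\lambda X$ if this is positive, and by $w(X)$ otherwise. No choices are involved, the product formula for $w$ is an exact identity, and additivity is a pigeonhole argument. Invariance follows from one covering lemma. We also prove directly what we need about $\lambda$, so we use neither the induced structure nor saturation. Corollary \ref{unique} shows that the resulting measure is that of \cite{ms}. The last section recovers their theorem on arbitrary bounded sets.

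Several ideas are borrowed. Comparing straightened cells with boxes, cutting fibre lengths along a geometric progression, and rescaling a box to the unit cube all come from \cite{ms} (Lemmas 5.2 and 5.3, and the proofs of Theorems 4.8 and 5.4). The account in \cite[Section 4]{mw} also works with straightened cells, and for saturated $R$ it already dispenses with the Dedekind completion. Our contribution is the cell-free, first-order definition of $w$ and the derivation of the theorem from it. The results of Section 4 are essentially those of \cite{bo,real}. We prove them by a counting argument in the style of Vitushkin (see \cite{fy}), a mean value estimate as in \cite{real}, and the classical argument for change of variables.

\section{Notation and conventions}

Parameters are allowed in all definitions. Throughout, $k,l,m,n,M,N$ are natural numbers and $p,q$ are positive rationals. Ambient dimensions are positive, except at the start of the induction in Lemma \ref{cover}.

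We write $V$ for the convex hull of $\mathbb Q$ in $R$, $\ma$ for its maximal ideal, $v$ for the associated valuation, and $\pi\colon V\to\mathbb R$ for the standard part map, which need not be onto. Let $B[n]$ consist of the bounded definable subsets of $R^n$, and $SB[n]$ of those contained in some $[-N,N]^n$. If $V\neq R$, as in \cite{ms}, the latter are just the definable subsets of $V^n$.

Put $I=[0,1]\subseteq R$. A \emph{box} is a product $\prod_i[a_i,b_i]$ with $a_i<b_i$, and its \emph{volume} is $\prod_i(b_i-a_i)$. For $k\geq1$, a \emph{$k$-cube} is a box $\prod_i[a_i/k,(a_i+1)/k]$ with all $a_i\in\mathbb Z$. We use the maximum norm $|x|$ on $R^n$ and its operator norm $\|A\|$. In $R^n$, \emph{almost everywhere} means outside a definable set of dimension $<n$.

Sets $X,Y\in B[n]$ are \emph{isomorphic} if, after definable sets of dimension $<n$ are removed from them, both are open and there is a definable $C^1$-diffeomorphism $\phi\colon X\to Y$ with $|\det\phi'|=1$. Restricting $\phi$ shows that this agrees with \cite[Definition 5.1]{ms}.

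We use the following standard facts from \cite[Chapters 3, 4, 6, 7]{book}: cell decomposition; definable choice; the mean value and inverse function theorems; definable maps are $C^1$ almost everywhere; definable bijections preserve dimension; continuous definable images of closed bounded sets are closed; and the number of definably connected components is bounded in a definable family.

\section{The set of values $\wt V$}

We recall the values used in \cite{ms} and verify the rules we need.

\begin{definition}\em
For $x,y\in V^{\geq0}$, write $x\sim y$ if $\pi x=\pi y>0$, or if $x,y\in\ma$ and $y^q\leq x\leq y^p$ whenever $p<1<q$. The classes are convex, hence ordered. A \emph{cut} is the union of $\{0\}$ with a downward closed, possibly empty, family of classes that has no greatest member. The set $\wt V$ of cuts is ordered by inclusion. For cuts $A$ and $B$, the cuts $A+B$ and $A\cdot B$ consist of the elements equivalent to some $x+y$, respectively $xy$, with $x\in A$ and $y\in B$.
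\end{definition}
(In \cite{ms} the negative classes are adjoined instead of $0$, which makes no difference.) For $a\in\ma^{\geq0}$ and $s\in\mathbb R^{>0}$, the cuts below $a$ and $s$ are
$$\wt a=\bigcup_{q>1}[0,a^q],\qquad \wt s=\bigcup_{p<s}[0,p].$$
For $a\in V^{>0}\setminus\ma$ we put $\wt a=\wt{\pi a}$. Equivalent elements give the same cut.

\begin{lemma}\label{values}
Let $a,b\in\ma^{\geq0}$ and $s,t\in\mathbb R^{>0}$. If $a/N\leq b\leq Na$ for some $N\geq1$, then $\wt a=\wt b$. Moreover,
$$\begin{array}{lll}
\wt s+\wt t=\wt{s+t},\quad&\wt s+\wt a=\wt s,\quad&\wt a+\wt b=\max(\wt a,\wt b),\\[2pt]
\wt s\cdot\wt t=\wt{st},&\wt s\cdot\wt a=\wt a,&\wt a\cdot\wt b=\wt{ab}.
\end{array}$$
\end{lemma}
\begin{proof}
We have $Na^q\leq a^p$ whenever $p<q$. This gives the first assertion. It also shows that $\wt a$ is closed under sums and under multiplication by $V^{\geq0}$. The rules for $\wt a+\wt b$ and $\wt s\cdot\wt a$ follow, since $\wt s$ contains some $1/N$. The other four rules are obtained by adding or multiplying the intervals in the displayed unions.
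\end{proof}

\section{Measuring standard parts}

For $X\in SB[n]$, let $\lambda X$ be the Lebesgue measure of the closure of $\pi X$ in $\mathbb R^n$. Clearly $\lambda$ is monotone and subadditive, $\lambda(X\times Y)=\lambda X\cdot\lambda Y$, and a box of volume $a$ gets the value $\pi a$. Also, $\lambda$ is preserved by affine maps with coefficients in $V$ and determinant $\pm1$.

\begin{lemma}\label{grid}
Let $X\in SB[n]$ contain exactly $c_k$ of the $k$-cubes and meet exactly $d_k$ of them. Then $c_k/k^n$ and $d_k/k^n$ tend to $\lambda X$. Consequently $\lambda$ is finitely additive, and $\lambda X>0$ iff $X$ contains a $k$-cube for some $k$.
\end{lemma}
\begin{proof}
As $c_k\leq k^n\lambda X\leq d_k$, it suffices to show $d_k-c_k=O(k^{n-1})$. Call a set \emph{mixed} if it meets both $X$ and its complement. Every mixed $k$-cube has a minimal mixed face $F$, possibly the cube itself. Let $H$ be the affine span of $F$. Note that $\dim F\geq1$.

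If $\dim F=1$, then $F$ contains a boundary point of $H\cap X$ in $H$. If $\dim F\geq2$, then the relative boundary of $F$ is not mixed, because no facet is mixed and any two facets meet each other or a common third facet. So the relative interior of $F$ contains a definably connected component of $H\cap X$ or of $H\setminus X$.

The number of such points or components is bounded independently of $H$ and $k$. Thus each $H$ arises from boundedly many $F$. Only $O(k^{n-1})$ spaces $H$ occur, and each $F$ lies in at most $2^n$ cubes. This proves the estimate. Finally, $c_k$ is superadditive on disjoint sets, hence so is $\lambda$.
\end{proof}
In particular, $\lambda$ ignores sets of dimension $<n$.

\begin{lemma}\label{deriv}
Let $\phi\colon X\to Y$ be definable, with $X,Y\in SB[n]$. Let $X_M$ be the set of interior points of $X$ near which $\phi$ is $C^1$ and at which all $|\partial\phi_i/\partial x_j|\leq M$. Then $\lambda X_M\to\lambda X$ as $M\to\infty$.
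\end{lemma}
\begin{proof}
We may assume that $X$ is open and $\phi$ is $C^1$. Fix $i,j$, and let $E_M$ be the set where $|\partial\phi_i/\partial x_j|>M$. Take $N$ so that $X,Y\subseteq[-N,N]^n$ and every line parallel to the $x_j$-axis meets every $E_M$ in at most $N$ intervals. By the mean value theorem these have length at most $2N/M$. So each of the $(2Nk)^{n-1}$ rows of $k$-cubes in this direction has at most $2N^2k/M$ cubes inside $E_M$. By Lemma \ref{grid}, $\lambda E_M=O(1/M)$.
\end{proof}

\begin{lemma}\label{realinv}
If $X,Y\in SB[n]$ are isomorphic, then $\lambda X=\lambda Y$.
\end{lemma}
\begin{proof}
We may assume that $\phi\colon X\to Y$ is a definable $C^1$-diffeomorphism of open sets with $|\det\phi'|=1$. Fix $M$ and a rational $\delta\in(0,1)$. By Cramer's rule, $\|(\phi')^{-1}\|$ is bounded on $X_M$ by an integer. Sorting the entries of $\phi'$ into short rational intervals, we partition $X_M$ into finitely many definable pieces so that $\|\phi'(a)^{-1}\phi'(x)-\mathrm{Id}\|\leq\delta$ for $a,x$ in the same piece.

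Let $Q$ be a $k$-cube inside one piece, with centre $a$, and put
$$\psi(x)=a+\phi'(a)^{-1}(\phi(x)-\phi(a)).$$
The mean value theorem gives $|\psi(x)-x|\leq\delta|x-a|$ on $Q$. So the open cube $P$ with centre $a$ and side $(1-\delta)/k$ misses $\psi(\partial Q)$. Hence $P\cap\psi Q$ is both open and closed in $P$. It contains $a$, so $P\subseteq\psi Q$, and
$$\lambda(\phi Q)=\lambda(\psi Q)\geq(1-\delta)^nk^{-n}.$$
The images of distinct cubes overlap in dimension $<n$. Summing over all such $Q$ and letting $k\to\infty$, we get $\lambda Y\geq(1-\delta)^n\lambda X_M$. By Lemma \ref{deriv}, $\lambda Y\geq\lambda X$, and symmetry gives equality.
\end{proof}

\section{Measuring by sheared boxes and invariance under isomorphisms}

A \emph{shear} with \emph{sides} $r\in(R^{>0})^n$ is a map $\sigma\colon R^n\to R^n$ of the form
$$\sigma(x)=\big(r_1x_1+f_1,\ r_2x_2+f_2(x_1),\ \dots,\ r_nx_n+f_n(x_1,\dots,x_{n-1})\big),$$
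where the $f_i$ are definable but need not be continuous. It is a bijection, and its Jacobian determinant is almost everywhere $J\sigma:=r_1\cdots r_n$. We call $\sigma I^n$, taken together with $\sigma$, a \emph{sheared box} with sides $r$ and volume $J\sigma$. It is isomorphic to $\prod_i[0,r_i]$.

For $X\in B[n]$, let $S(X)$ be the set of all $r$ such that $X$ contains a sheared box with sides $r$. By definable choice, $r\in(R^{>0})^n$ lies in $S(X)$ iff
\begin{equation}\label{formula}
\exists y_1\,\forall x_1\in I\ \cdots\ \exists y_n\,\forall x_n\in I\quad(r_1x_1+y_1,\dots,r_nx_n+y_n)\in X.
\end{equation}
So $S(X)$ is definable. It is bounded, since no $r_i$ exceeds the diameter of $X$. Hence the following supremum exists in $R$.

\begin{definition}\em
For $X\in B[n]$, put $w(X)=\sup\{r_1\cdots r_n:r\in S(X)\}$, where $\sup\emptyset=0$.
\end{definition}

\begin{lemma}\label{basic}
Let $X,Y\in B[n]$ and $Z\in B[m]$.
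\begin{itemize}
\item[a)] $w(X)>0$ iff $X$ has non-empty interior.
\item[b)] $w(X\times Z)=w(X)w(Z)$, and $w$ assigns to a box its volume.
\item[c)] $\max(w(X),w(Y))\leq w(X\cup Y)\leq N\max(w(X),w(Y))$ for some $N$.
\item[d)] If $X\in SB[n]$, then $w(X)\in V$, and $w(X)\in\ma$ iff $\lambda X=0$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Boxes are sheared boxes, and sheared boxes have dimension $n$.

b) By (\ref{formula}), $S(X\times Z)=S(X)\times S(Z)$. Also $w([a,b])=b-a$.

c) Clearly $w$ is monotone. If $w(X\cup Y)>0$, take $\sigma I^n\subseteq X\cup Y$ with $J\sigma\geq w(X\cup Y)/2$. By Lemma \ref{grid}, one of $I^n\cap\sigma^{-1}X$ and $I^n\cap\sigma^{-1}Y$ contains a $k$-cube $Q$ for some $k$. Then $\sigma Q$ is a sheared box of volume $J\sigma/k^n$ inside $X$ or $Y$, so $N=2k^n$ works.

d) The sides of any sheared box in $X$ are at most the diameter of $X$, so they and $w(X)$ lie in $V$. If $\lambda X>0$, then $X$ contains a $k$-cube, so $w(X)\geq k^{-n}$. If $w(X)\notin\ma$, take $\sigma I^n\subseteq X$ with $J\sigma\notin\ma$. By Lemma \ref{realinv}, $\lambda X\geq\pi(J\sigma)>0$.
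\end{proof}

\begin{lemma}\label{cover}
Let $X\in SB[n]$ and $w(X)\leq\epsilon^k$, where $\epsilon\in R$ and $0<\epsilon<1$. Then $X$ is covered by finitely many sheared boxes with sides $\leq1$ and volume $\leq\epsilon^{k-n}$.
\end{lemma}
\begin{proof}
We use induction on $n$, for all $k$ at once. If $k=0$, take the $1$-cubes that meet $X$. If $n=0<k$, then $X$ is empty, as $w(R^0)=1$. So let $n,k>0$.

Since $w$ is monotone, we may assume that $X$ is a cell inside a $1$-cube. Let $C\subseteq R^{n-1}$ be its projection, and let the fibre over $u\in C$ have lower endpoint $f(u)$ and length $h(u)\in I$. Extend $f$ by zero outside $C$. Split $C$ into the sets
$$C_j=\{\epsilon^j<h\leq\epsilon^{j-1}\}\quad(1\leq j<k),\qquad C_k=\{h\leq\epsilon^{k-1}\}.$$
Then $w(C_j)\leq\epsilon^{k-j}$. For $j=k$ this holds because $C$ lies in a $1$-cube. For $j<k$, every fibre over $C_j$ contains a closed interval of length $\epsilon^j$. So $S(C_j)\times\{\epsilon^j\}\subseteq S(X)$ by (\ref{formula}), and $\epsilon^jw(C_j)\leq w(X)\leq\epsilon^k$.

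By induction, $C_j$ is covered by finitely many $\tau I^{n-1}$ with sides $\leq1$ and $J\tau\leq\epsilon^{k-j-n+1}$. The shears
$$(x,t)\mapsto\big(\tau x,\ \epsilon^{j-1}t+f(\tau x)\big)$$
give sheared boxes of volume $\leq\epsilon^{k-n}$ that cover the part of $X$ over $C_j$.
\end{proof}

\begin{lemma}\label{inv}
If $X,Y\in SB[n]$ are isomorphic and $\lambda X=\lambda Y=0$, then $w(X)\sim w(Y)$.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}, $w(X)$ and $w(Y)$ lie in $\ma$, and if one is zero, so is the other. Assume they are positive, and let $\phi$ be an isomorphism from $X$ to $Y$. Fix $k>n+1$ and put $\epsilon=w(Y)^{1/k}\in\ma$. By Lemma \ref{cover}, $Y\subseteq\tau_1I^n\cup\dots\cup\tau_lI^n$ with all $J\tau_i\leq\epsilon^{k-n}$.

Let $\sigma I^n\subseteq X$ be a sheared box. For almost every $x\in I^n$ there is a least $i$ with $\phi\sigma(x)\in\tau_iI^n$, and we put $\psi(x)=\tau_i^{-1}\phi\sigma(x)\in I^n$. The three factors are injective and $C^1$ almost everywhere, so the chain rule gives
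$$|\det\psi'|\geq J\sigma/\epsilon^{k-n}\quad\mbox{almost everywhere on }I^n.$$
By Lemma \ref{deriv} applied to $\psi$, for some $M$ we have $|\det\psi'|\leq n!M^n<1/\epsilon$ on a set of dimension $n$. Hence $J\sigma\leq\epsilon^{k-n-1}$. Taking the supremum over $\sigma$ yields
$$w(X)\leq w(Y)^{1-(n+1)/k}.$$
As $k$ is arbitrary, $w(X)\leq w(Y)^p$ for all $p<1$. The same holds with $X$ and $Y$ exchanged.
\end{proof}

We can now assemble the measure.

\begin{theorem}[Ma\v{r}\'ikov\'a--Shiota]\label{maintheorem}
There are maps $\mu\colon SB[n]\to\wt V$, one for each $n$, such that for all $X,Y\in SB[n]$ and $Z\in SB[m]$:
\begin{enumerate}
\item $\mu(X\cup Y)=\mu X+\mu Y$ if $X$ and $Y$ are disjoint;
\item $\mu X>\wt0$ iff $X$ has non-empty interior;
\item $\mu(X\times Z)=\mu X\cdot\mu Z$;
\item $\mu X=\mu Y$ if $X$ and $Y$ are isomorphic;
\item $\mu X=\wt a$ if $X$ is a box of volume $a$.
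\end{enumerate}
They are given by
$$\mu X=\begin{cases}\wt{\lambda X}&\mbox{if }\lambda X>0,\\[2pt] \wt{w(X)}&\mbox{if }\lambda X=0.\end{cases}$$
\end{theorem}
\begin{proof}
In the second case $w(X)\in\ma$ by Lemma \ref{basic}\,d), so we can compute with Lemma \ref{values}. Property 1 follows from the additivity of $\lambda$ if $\lambda(X\cup Y)>0$, and from Lemma \ref{basic}\,c) otherwise. Properties 2 and 5 follow from Lemma \ref{basic}\,a) and b), and property 4 from Lemmas \ref{realinv} and \ref{inv}.

Both $\lambda$ and $w$ are multiplicative. This gives property 3 when $\lambda X$ and $\lambda Z$ are both positive or both zero. If, say, $\lambda X>0=\lambda Z$, then $1/N\leq w(X)\leq N$ for some $N$, and both sides equal $\wt{w(Z)}$.
\end{proof}

The proof is complete, and the rest of this section compares $\mu$ with the construction in \cite{ms}. Since a cut has no greatest class, a cut that contains all classes below that of $a$, and none above it, equals $\wt a$.

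\begin{corollary}\label{unique}
Properties 1, 4 and 5 determine $\mu$. In particular, $\mu$ is the measure of \cite{ms}.
\end{corollary}
\begin{proof}
Let $\mu'$ have these properties. It is monotone and subadditive. It vanishes on sets of dimension $<n$, as these are isomorphic to $\emptyset$, which lies in every box. If $\lambda X>0$, then Lemma \ref{grid} gives $\mu'X=\wt{\lambda X}$. In the remaining case $a=w(X)\in\ma^{>0}$. A sheared box in $X$ of volume $\geq a/2$ shows that $\mu'X\geq\wt a$. By Lemma \ref{cover}, for each $k>n$ the set $X$ is a finite union of sets isomorphic to subsets of boxes in $I^n$ of volume $\leq a^{1-n/k}$. So $\mu'X\leq\wt{a^p}$ for all $p<1$, and $\mu'X=\wt a$.
\end{proof}

\begin{remark}\em
The equality of lower and upper measures \cite[Theorem 4.8]{ms} also follows. An open cell in $I^{n+1}$ with fibre length $h$ is isomorphic to $X=\{(u,t):0<t<h(u)\}$. Given $0=z_0<\dots<z_l=1$, put $C_i=h^{-1}(z_{i-1},z_i]$. (We take the intervals half-open so that no level is counted twice.) The lower sum $\sum_i\wt{z_{i-1}}\cdot\mu C_i$ and the upper sum $\sum_i\wt{z_i}\cdot\mu C_i$ are the measures of
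$$L=\bigcup_iC_i\times(0,z_{i-1})\subseteq X\quad\mbox{and}\quad U=\bigcup_iC_i\times(0,z_i)\supseteq X.$$
If $\lambda X>0$, the points $z_i=i/l$ give $\lambda U-\lambda L\leq1/l$. Otherwise write $a=w(X)=\epsilon^k$ and use the points $0,\epsilon^{2k},\dots,\epsilon,1$. Lemma \ref{basic} gives $a\leq w(U)\leq N\max(a^2,w(L)/\epsilon)$ for some $N$, and $w(L)\leq a$. Therefore
$$a^{1+2/k}\leq w(L)\leq w(U)\leq a^{1-2/k}.$$
In both cases $\mu X$ is the supremum of the lower sums and the infimum of the upper sums. By induction on $n$ and additivity, the lower and upper measures equal $\mu$ for every cell decomposition.
\end{remark}

\section{A special case}

Suppose that $V\neq R$ and that $x\sim y$ implies $v(x)=v(y)$ on $\ma^{>0}$. This holds for the Puiseux series field of \cite{lr}. For $x,y\in R^{\geq0}$ write $x\approx y$ if $v(x)=v(y)$. Then $R^{\geq0}/{\approx}$ is an ordered semiring whose sum is the maximum, and it embeds in its Dedekind completion $\wt R$. So the next statement yields \cite[Theorem 6.6]{ms}.

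\begin{theorem}
For $X\in B[n]$, let $\nu X$ be the $\approx$-class of $w(X)$. Then $\nu$ has properties 1--4 of Theorem \ref{maintheorem} on all bounded definable sets, and it assigns to a box the class of its volume.
\end{theorem}
\begin{proof}
Lemma \ref{basic} gives everything except invariance. Let $X,Y\in B[n]$ be isomorphic, and choose $t>0$ with $tX,tY\subseteq\ma^n$. These two sets are again isomorphic, and $\lambda$ vanishes on them. Since $S(tX)=tS(X)$, Lemma \ref{inv} gives
$$t^nw(X)=w(tX)\sim w(tY)=t^nw(Y).$$
Hence $w(X)\approx w(Y)$.
\end{proof}

\end{document}
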